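# Optimal Paths to Stability and Slow Random Dynamics in Matching with Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalition formation games with constraints model markets in which visibility or externalities restrict the available deviations. For correlated preferences and consistent rules, Hoefer and Wagner showed that a stable state can be reached in $O(nm^2)$ improvement steps, where $n$ is the number of agents and $m$ the number of possible coalitions. We strengthen this theorem in two directions. First, we give a bound for arbitrary generation rules, which remains polynomial for large classes of inconsistent rules. Second, for consistent rules we determine the worst case asymptotically: it is $(3/8+o(1))\,nm^2$ steps whenever $\log m\ll n\ll m$.

We also answer their open question on random dynamics. In considerate and in friendship matching, random dynamics can need $2^{\Omega(n)}$ steps with probability $1-2^{-\Omega(n)}$, even in bipartite graphs of bounded degree. If pairs of unmatched agents form at a polynomially smaller rate than other pairs, the expected time drops to $O(nm)$.

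## 1 Introduction

A matching market without a clearinghouse evolves through local deviations. Two agents who prefer each other leave their partners and match. With correlated preferences, where both partners obtain the same benefit, this process is well behaved: it always terminates, and a random choice of deviations reaches stability in expected polynomial time [1].

Often, however, a profitable deviation is unavailable, because the agents do not know of each other or because it would hurt a friend. Hoefer and Wagner [7] describe such restrictions by *generation rules*, which make coalitions available, and *domination rules*, which forbid them. Their main theorem concerns *consistent* rules. From every initial state there is a path to stability, that is, an improvement sequence ending in a stable state, which has length $O(nm^2)$ and is computable in polynomial time.

In this paper we ask how much of consistency is needed, how long the shortest paths really are, and whether agents find short paths without coordination.

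#### Contribution and Outline

In Section 2.2 we remove the consistency assumption on generation rules. We attach two parameters to an arbitrary rule set. The *width* $\sigma$ measures how many coalitions must be merged to produce a new one. The number $\kappa$ depends on the preconditions that do not overlap their target. Every reachable state can be reached within
$$\sigma nm(m+\kappa)$$
steps. A path to stability of this length can be computed in polynomial time if $\sigma$ is constant and $\kappa$ is polynomial (Theorem 1). Consistent rules have $\sigma=1$ and $\kappa=0$, so this contains Theorems 1 and 2 of [7]. For $\kappa=0$ the bound is optimal up to a constant factor, even for exponentially large $\sigma$ (Proposition 1).

In Section 2.3 we show that $\frac38nm^2+3nm$ steps suffice for consistent rules, and that the constant $3/8$ is optimal (Theorems 2 and 3). If all coalitions are pairs, the optimal constant is $3/16$.

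In Section 3 we turn to the question left open in [7], whether random dynamics converge in expected polynomial time for considerate and friendship matching. The answer is negative in both models, for better and for best responses (Theorem 4). A simple change of rates restores fast convergence (Proposition 2).

#### Related Work

In two-sided markets, blocking-pair dynamics can cycle [8], but a path to stability always exists [9]. Random dynamics can take exponential time for general preferences [1]. Rudov [10] extends this to many markets and to non-uniform dynamics.

Locally stable matching was introduced in [3]. For correlated preferences, Hoefer [4] proved polynomial paths to stability and exponential lower bounds for random dynamics. These lower bounds rely on limited visibility, which plays no role in considerate or friendship matching. Friendship matching was studied in [2], and considerate matching was proposed in [7].

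We use two ideas from this line of work. The two-phase construction of paths goes back to [4,7]. Shortening a sequence by discarding useless steps is due to Hoefer and Wagner [6,7].

The journal article of Hoefer, Vaz and Wagner [5] develops the framework further and treats graph-based visibility. We have not been able to compare with its full text. We therefore claim no priority for the order of magnitude $\Omega(nm^2)$ by itself; the point of Theorem 3 is its constant. Numbered results of [7] refer to the arXiv version.

### 1.1 Preliminaries

A *correlated matching game* is a graph with a benefit $b(e)>0$ on every edge. In a matching $M$, agent $u$ receives the benefit $B(M,u)$ of its edge, or $0$ if it is unmatched. *Resolving* an edge $e\notin M$ means adding it and removing the edges that meet it. The following models differ in which edges are *blocking*. A matching is *stable* if no edge is.

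**Considerate Matching.** There is a set $L$ of links between agents. An edge $\{u,v\}$ is blocking if its resolution strictly raises the benefit of both ends, and neither end has a current partner who is linked to $u$ or to $v$.

**Friendship Matching.** There are symmetric values $\alpha_{u,v}\ge0$. An edge is blocking if its resolution strictly raises the *perceived utility* $B(M,u)+\sum_{v\ne u}\alpha_{u,v}B(M,v)$ of each of its ends $u$.

## 2 Paths to Stability

### 2.1 Coalition Formation Games with Constraints

We recall the model of [7]. There are $n$ agents and a family $\mathcal C$ of $m$ nonempty coalitions with weights $w(C)>0$. A *state* is a set of pairwise disjoint coalitions. A *rule* is a pair $(\mathcal U,C)$ with precondition $\mathcal U\subseteq\mathcal C$ and target $C\in\mathcal C$. A game specifies a set $\mathcal C_g$ of self-generating coalitions, a set $T$ of generation rules, and a set $D$ of domination rules.

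A coalition $C\notin\mathcal S$ is a *candidate* in state $\mathcal S$ if $C\in\mathcal C_g$ or some $(\mathcal U,C)\in T$ has $\mathcal U\subseteq\mathcal S$. It is *dominated* if some $(\mathcal U,C)\in D$ has $\mathcal U\subseteq\mathcal S$. The set $D$ always contains the weight rules $D_w$, which are the rules $(\{X\},C)$ with $X\neq C$, $X\cap C\ne\emptyset$ and $w(X)\ge w(C)$. An undominated candidate is *blocking*. An *improvement step* inserts a blocking coalition and removes the coalitions that become dominated. A state is *stable* if it has no blocking coalition.

The generation rules are *consistent* if each has the form $(\{P\},C)$ with $P\cap C\ne\emptyset$. The domination rules are *consistent* if in each rule $(\mathcal U,C)$ we have $C\notin\mathcal U$ and some member of $\mathcal U$ overlaps $C$.

Throughout, **domination rules are consistent**. Otherwise no stable state need be reachable [7, Proposition 3]. Under this assumption, inserting $C$ leads to
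$$\mathcal S\oplus C=\{C\}\cup\{X\in\mathcal S: X\cap C=\emptyset\},$$
and all deleted coalitions are strictly lighter than $C$. Since domination is monotone, we also have:

**(H)** If $C$ is blocking in $\mathcal S$ and a candidate in $\mathcal S'\subseteq\mathcal S$, then it is blocking in $\mathcal S'$.

### 2.2 Arbitrary Generation Rules

A generation rule is useless if its precondition contains a coalition that overlaps the target and is at least as heavy. We discard such rules. In a remaining rule $(\mathcal U,C)$, the members of $\mathcal U$ that overlap $C$ are its *inputs*, and the others are its *catalysts*. Applying the rule deletes the inputs and keeps the catalysts.

**Definition 1.** By induction on weight, let $\sigma(C)$ be the maximum of $1$ and the sums $\sum_{P}\sigma(P)$, where each sum runs over the inputs of one rule with target $C$. The *width* of the game is $\sigma=\max_C\sigma(C)$.

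**Definition 2.** A *chain* is a sequence of coalitions of strictly increasing weight in which consecutive members overlap. Let $\mathcal K$ be the set of coalitions on chains that start at a catalyst. Let $h$ be the largest number of members of such a chain, with $h=0$ if there are no catalysts. With $d=\max_C|C|$, put $\kappa=\sum_{j=0}^{h-1}d^j$.

**Theorem 1.** *Consider a game with arbitrary generation rules and an initial state $\mathcal S_0$.*

*(a) Every state reachable from $\mathcal S_0$ is reachable in at most $\sigma nm(m+\kappa)$ steps.*

*(b) A path to stability of at most this length can be computed in time polynomial in $m^\sigma$, $\kappa$ and the size of the game.*

For example, suppose that there are no catalysts and every target has at least as many agents as its inputs together, as happens when coalitions merge. Then $\sigma\le d$, so paths are polynomial however many preconditions the rules have. If all coalitions are pairs, the bound $O(nm^2)$ survives for constant $\sigma$ and any number of catalysts, provided that $h\le\log_2m$.

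For the proof, fix an improvement sequence. A coalition may be formed repeatedly, so we distinguish its *copies*. A copy is *initial* if it belongs to the first state, and *final* if it is never deleted. The *successor* of a deleted copy is the copy whose creation deletes it. The *lineage* of an initial copy consists of that copy and its iterated successors. A lineage is a chain and so has at most $m$ members.

For each non-initial copy fix a *reason* why it was a candidate when it was created: self-generation or a generation rule. The copies present at that time which satisfy this rule are its inputs and catalysts. The *input tree* of a non-initial copy consists of that copy, its non-initial inputs, their non-initial inputs, and so on. This is a tree because a copy is deleted only once. By Definition 1 it has at most $\sigma$ leaves, and hence at most $\sigma m$ members.

**Lemma 1.** *Let $\mathcal Y$ be a set of copies that contains all initial copies, the successor of each of its deleted members, and the inputs and catalysts of each of its non-initial members. Then the steps that create copies in $\mathcal Y$ form an improvement sequence. Its states are the original states restricted to $\mathcal Y$.*

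*Proof.* We use induction along the sequence. A step that creates a copy outside $\mathcal Y$ deletes nothing in $\mathcal Y$. If a step creates a copy in $\mathcal Y$, its reason remains valid in the restricted state. By (H) it is blocking there, and it deletes exactly the present copies in $\mathcal Y$ that it overlaps. ∎

**Lemma 2.** *Every improvement sequence has at most $n\kappa$ copies of coalitions in $\mathcal K$.*

*Proof.* These copies are closed under taking successors, so they form a forest whose roots are final copies. There are at most $n$ roots and at most $h$ levels. Each copy deletes at most $d$ others. ∎

*Proof of Theorem 1(a).* Call a copy a *seed* if it lies on a lineage, is final, or is a copy of a member of $\mathcal K$. There are at most $n(m-1)+n+n\kappa=n(m+\kappa)$ non-initial seeds. Let $\mathcal Y$ consist of the seeds and the input trees of the non-initial seeds.

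The seeds are closed under successors, and every other member of $\mathcal Y$ is deleted by its parent in an input tree. Inputs of members of $\mathcal Y$ lie in $\mathcal Y$, and all catalysts are seeds. Thus Lemma 1 applies. The shortened sequence has at most $\sigma m\cdot n(m+\kappa)$ steps and the same final state. ∎

For part (b), define a *probe* from $\mathcal S$ with *result* $C$ to be an improvement sequence from $\mathcal S$ to $\mathcal S\oplus C$ whose last step inserts $C$ and whose earlier states have the form $\mathcal S\cup\mathcal H$ with $|\mathcal H|\le\sigma$. There are at most $(m+1)^\sigma$ such states. Breadth-first search therefore finds all possible results, together with a probe for each.

**Lemma 3.** *Suppose an improvement sequence from $\mathcal S$ inserts $C$ in its last step, and no earlier step deletes a member of $\mathcal S$ or inserts a member of $\mathcal K$. Then there is a probe from $\mathcal S$ with result $C$.*

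*Proof.* Keep the initial copies and the input tree of the last copy. Only the last copy can delete an initial one, and all catalysts used are initial. Hence Lemma 1 applies. The members of the tree that are present at any one time form an antichain, so there are at most $\sigma$ of them. At the end only the root remains. ∎

*Proof of Theorem 1(b).* Call a probe from $\mathcal S$ *active* if its result overlaps a member of $\mathcal S$ or lies in $\mathcal K$.

**Phase 1.** While there is an active probe from the current state, execute one.

**Phase 2.** While there is a probe from the current state, execute one whose result has maximum weight.

By induction, every copy present between two probes of Phase 1 lies on a lineage or is a copy of a member of $\mathcal K$. By Lemma 2, this phase has at most $n(m+\kappa)$ rounds.

Call $\mathcal S$ *frozen* if no sequence from $\mathcal S$ deletes a member of $\mathcal S$ or inserts a member of $\mathcal K$. Phase 1 ends in a frozen state, because Lemma 3 applied to the first offending step would give an active probe.

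Let $\mathcal S$ be frozen, and let $C$ be the result chosen in Phase 2. By Lemma 3, no sequence from $\mathcal S$ inserts anything heavier than $C$. Every sequence from $\mathcal S\cup\{C\}$ extends a sequence from $\mathcal S$, so it never deletes $C$. Thus $\mathcal S\cup\{C\}$ is frozen too, and Phase 2 has at most $n$ rounds. Its last state is stable, since a single improvement step is a probe.

Finally, shorten the resulting sequence as in part (a). ∎

Neither parameter can be dropped. Proposition 2 of [7] gives games of width $1$ in which all paths to stability are exponentially long. For the width, our bound has the right order.

**Proposition 1.** *Let $n=o(m)$, $\log m=o(n)$ and $r=o(n)$. There are games of width $\sigma=2^r$ without catalysts, and initial states, such that every path to stability has $\Omega(\sigma nm^2)$ steps.*

The proof is in the appendix. We do not know whether a path to stability can be computed in polynomial time when $\sigma$ is polynomial but unbounded.

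### 2.3 Consistent Rules

For consistent rules, advancing a lineage is expensive only if the new coalition has to be produced from scratch. This requires that it cannot be generated from the coalition it replaces. But then the paths that produce later coalitions cannot pass directly from the one to the other either. This trade-off determines the worst case.

**Theorem 2.** *With consistent rules, every state reachable from $\mathcal S_0$ is reachable in at most*
$$\tfrac38|\mathcal S_0|\,m^2+3nm$$
*steps. A path to stability of at most this length can be computed in polynomial time.*

*Proof.* Number the coalitions $1,\dots,m$ by nondecreasing weight. A *generation path* is a sequence of coalitions in which any two consecutive members $P,C$ satisfy $(\{P\},C)\in T$. Let $\ell(j)$ be the largest number of members of a generation path ending in $j$. Every input tree is now a generation path.

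Choose the reasons as follows. If a copy $Y$ deletes a lineage copy $X$ with $(\{X\},Y)\in T$, take such a rule as the reason for $Y$. Then shorten the sequence as in Theorem 1(a).

On a lineage $X_0,X_1,\dots$, call $X_i$ with $i\ge1$ *cheap* if $(\{X_{i-1}\},X_i)\in T$, and *costly* otherwise. Charge $1$ for a cheap copy and $\ell(X_i)$ for a costly one. A retained copy that is not a seed lies in the input tree of the first seed among its iterated successors. By the choice of reasons, that seed is final or costly. The input trees of final copies have at most $nm$ members in total. It therefore suffices to bound the charge of one lineage by $\frac38m^2+\frac32m$.

Let $j_1<\dots<j_k$ be its costly members. Put $j_0=0$ and $g_t=j_t-j_{t-1}$. If $t\ge2$ and $g_t=1$, then $j_{t-1}$ directly precedes $j_t$ on the lineage, so $(\{j_{t-1}\},j_t)\notin T$. No generation path contains both, since they would be consecutive on it. Each coalition belongs to at most two such pairs. Setting $\gamma(1)=\frac12$ and $\gamma(g)=g$ for $g\ge2$, we obtain
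$$\ell(j_i)\le j_i-\tfrac12\bigl|\{t:2\le t\le i,\ g_t=1\}\bigr|\le\tfrac12+\sum_{t\le i}\gamma(g_t).$$

Let $\psi(u)=\min\{k-u/2,\ 2(k-u)\}$. Checking the cases $g=1$ and $g\ge2$ shows that $u\gamma(g)\le kg-\psi(u)$ for $0\le u\le k$. The function $\psi$ decreases from $k$ to $0$ on $[0,k]$ and has integral $\frac23k^2$ there. Hence $\sum_{u=1}^k\psi(u)\ge\frac23k^2-k$. Since $\sum_tg_t\le m$,
$$\sum_{i=1}^k\ell(j_i)\le\frac k2+\sum_{t=1}^k(k-t+1)\gamma(g_t)\le km-\frac23k^2+\frac32k\le\frac38m^2+\frac32k .$$
The cheap copies add at most $m-k$, which gives the required bound.

For the algorithm, apply this shortening to the path from Theorem 1(b). ∎

**Theorem 3.** *Let $n=o(m)$ and $\log m=o(n)$. There are games with consistent rules, and initial states, such that every path to stability has at least $(\frac38-o(1))\,nm^2$ steps. If also $m=o(n^2)$, there are such games in which all coalitions are pairs and every path to stability has at least $(\frac3{16}-o(1))\,nm^2$ steps.*

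Both bounds match Theorem 2, since $|\mathcal S_0|\le n$ in general and $|\mathcal S_0|\le n/2$ for pairs. In the construction, one coalition after another is pushed up a common ladder. The ladder uses half of the lighter coalitions and almost all of the heavier ones. The pushing coalitions travel along a route with the opposite densities. The details are in the appendix.

## 3 Random Dynamics

Consider a process that in each step resolves a random blocking pair, with probabilities that may depend on the history. Call it *$\lambda$-fair* if, whenever a pair is the only blocking pair of one of its agents, its probability is at least $1/\lambda$ times that of any other pair.

Uniform choice is $1$-fair. Choosing a uniformly random agent with a blocking pair and resolving its best one is $2$-fair. The dynamics with bounded probability ratios studied in [10] are covered as well.

**Theorem 4.** *Let $\lambda,r\ge1$ be integers and let $\alpha>0$. There are a bipartite graph with $O(\lambda r)$ agents and maximum degree $O(\lambda)$, distinct edge benefits, and a link set $L$ with the following property. Consider either the considerate game with links $L$, or the friendship game with value $\alpha$ on $L$ and $0$ elsewhere. Every $\lambda$-fair process that starts from the empty matching reaches a stable matching within $(3/2)^r$ steps with probability at most $e^{1-r/5}$.*

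*Proof.* We build levels in which each agent must visit two agents of the level below. Each visit is likely to make the visited agent start over.

**The graph.** Each level $i=0,\dots,2r$ has two agents $a_i,a_i'$. For $i\ge1$ we call them *workers*. A worker $u$ on level $i$ has two private *helpers* $z_u,z_u'$, also on level $i$, and a *route*
$$(y_1,y_2,y_3,y_4)=(a_{i-1},\,z_u,\,a'_{i-1},\,z'_u).$$
We join $u$ to each $y_j$ by a *core edge* and call $u$ a *visitor* of $y_j$. All agents introduced so far are *core agents*. The helpers and $a_0,a_0'$ are *passive*. Finally, each core agent gets $K=1800\lambda$ private neighbors of degree one, its *leaves*.

The graph is bipartite, and each agent has at most six core edges. Choose distinct benefits in $(1,1+\alpha)$. Leaf edges are the lightest. Core edges increase with the level of the visitor and, within a level, with the position on the route.

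The following changes of partner are *permitted*:

- for a worker, from a leaf to $y_1$, from $y_j$ to $y_{j+1}$, and from $y_4$ to a visitor;
- for a passive agent, from a leaf to a visitor.

Each of them increases the benefit. For every core agent $x$, put into $L$ each pair of neighbors of $x$ between which no change is permitted for $x$ in either direction. A change permitted for $x$ involves a leaf or helper of $x$, whose only core neighbor is $x$. So the corresponding pair is not in $L$. As the graph is bipartite, no edge is in $L$.

Both games have the following properties.

1. A blocking pair is heavier than the edges it replaces.
2. An edge between two unmatched agents is blocking.
3. A core edge between two matched agents is blocking if and only if the change is permitted for both.

For the considerate game these follow from the definition. In the friendship game, suppose $e=\{u,v\}$ replaces $\{u,p\}$ and $\{v,p'\}$. The perceived utility of $u$ changes by
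$$b(e)-b(\{u,p\})-\alpha_{u,p'}\,b(\{v,p'\}),$$
where terms for absent partners are omitted. This gives properties 1 and 2. If both partners exist and $\{u,p'\}\in L$, the change is negative by the choice of benefits. Together with the symmetric statement for $v$, this gives property 3.

**Stable matchings.** A worker is in *position* $0$ if it is matched to a leaf, and in position $j$ if it is matched to $y_j$. A core agent is *hosting* if it is matched to a visitor.

In a stable matching all core agents are matched, by property 2. No worker is in position $1$ or $3$, since it could move on to its helper. Hence no $a_i$ or $a_i'$ is hosting. If some worker were in position $0$ or $2$, then one on the lowest such level could move on, by property 3. So all workers are in position $4$, the helpers $z_u'$ are hosting, and the other passive agents are matched to leaves.

**A potential.** Give each core agent a value according to the following table.

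| | unmatched or hosting | matched to a leaf | position 1 | position 2 | position 3 | position 4 |
|---|---|---|---|---|---|---|
| worker | 10 | 11 | 5 | 6 | 0 | 1 |
| passive | 0 | 1 | – | – | – | – |

Let $\varphi_i=\min\{1,(3/2)^{i-r}\}$. Let $\Phi$ be the sum of all values, where values on level $i$ are multiplied by $\varphi_i$. All stable matchings have the same potential $\Phi^*$, and
$$\Phi(\emptyset)-\Phi^*=16\sum_{i=1}^{2r}\varphi_i-2\varphi_0\ge16r.\tag{1}$$

There are four kinds of steps.

(i) *A leaf edge forms at a matched core agent.* By property 1 it replaces another leaf edge, so $\Phi$ is unchanged.

(ii) *A core edge forms between matched agents.* By property 3, a worker on some level $i$ advances from position $j-1$ to $j$. Any core agent who is abandoned was hosting, so its value does not change. For $j\in\{2,4\}$ the worker gains $\varphi_i$ and its helper loses $\varphi_i$. For $j\in\{1,3\}$ the worker loses $6\varphi_i\le9\varphi_{i-1}$. Its new partner gains $9\varphi_{i-1}$ if $i\ge2$, and loses $\varphi_0$ if $i=1$. In all cases $\Phi$ falls by at most $10\varphi_0$.

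(iii) *A leaf edge forms at an unmatched core agent on level $i$.* Then $\Phi$ rises by $\varphi_i$.

(iv) *A core edge forms at an unmatched agent on level $i$.* At most three core agents change their values, all on levels at most $i+2$. So $\Phi$ falls by at most $3\cdot11\cdot\frac94\varphi_i\le75\varphi_i$.

Put $\Psi=e^{-\Phi/75}$, and condition on the history. Assign each blocking pair of kind (iv) to one of its unmatched ends. Let $x$ be an unmatched core agent on level $i$. All its $K$ leaf edges are blocking, and each is the only blocking pair of its leaf. If $\pi$ is the least of their probabilities, each core edge at $x$ has probability at most $\lambda\pi$. Since $\varphi_i\le1$, the steps of kinds (iii) and (iv) belonging to $x$ contribute at most
$$K\pi\,(e^{-\varphi_i/75}-1)+6\lambda\pi\,(e^{\varphi_i}-1)\le\pi\varphi_i\Bigl(-\frac K{150}+12\lambda\Bigr)=0$$
to the expected relative change of $\Psi$. Every other step multiplies $\Psi$ by at most $e^{\varphi_0}$.

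Let the process stay put once it is stable. After $t$ steps we then have $\mathbb E[\Psi_t]\le e^{t\varphi_0}\Psi_0$. For $t\le(3/2)^r=1/\varphi_0$, Markov's inequality and (1) bound the probability of being stable by $e^{1-16r/75}\le e^{1-r/5}$. ∎

The delay comes from unmatched agents who rematch among themselves too quickly. Slowing down these steps removes it. Both considerate and friendship matching can be represented with consistent domination rules and $T=\emptyset$ [7, Corollary 1 and its proof], so the next statement covers both. Call a blocking coalition *fresh* if it overlaps no coalition of the current state.

**Proposition 2.** *Let $T=\emptyset$. Suppose that whenever some blocking coalition is not fresh, the process chooses a fresh one with probability at most $1/(2nm)$. Then it reaches a stable state in at most $4nm$ expected steps.*

*Proof.* Call a state *settled* if all its blocking coalitions are fresh. No member of a settled state $\mathcal S$ is ever deleted. Indeed, by (H) the first coalition to delete one would be blocking in $\mathcal S$, and it would not be fresh.

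In a run of non-fresh steps, every step extends a lineage of the state in which the run began. Such a run has fewer than $nm$ steps. So from any state, a settled state is reached within $nm$ steps with probability at least $1/2$, and hence in at most $2nm$ expected steps.

From a settled but unstable state $\mathcal S$, the process inserts a fresh coalition. Subsequent non-fresh steps can only replace the one coalition outside $\mathcal S$, so at most $m-1$ of them occur in a row. With probability at least $1-1/(2n)$, the next settled state is therefore reached within $m$ steps. The expected time to reach it is at most $m+2nm/(2n)=2m$. It strictly contains $\mathcal S$, so this happens at most $n$ times. ∎

The hypothesis holds, for instance, if pairs of unmatched agents meet at rate $1/(2nm^2)$ and all other pairs meet at rate $1$.

## A Omitted Proofs

### A.1 Proof of Theorem 3

We first show how to force a prescribed sequence. Let $G$ be a coalition that is strictly lighter than all others. A *schedule* is a sequence of states $\mathcal S_0,\dots,\mathcal S_N$ not containing $G$, together with coalitions $C_i$ and $P_i$, such that for $1\le i\le N$:

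- $\mathcal S_i=\mathcal S_{i-1}\oplus C_i$, and $C_i$ is strictly heavier than every member of $\mathcal S_{i-1}$ that it overlaps;
- $P_i$ overlaps $C_i$;
- either $P_i\in\mathcal S_{i-1}$, or $P_i=G$ and $G$ is disjoint from all members of $\mathcal S_{i-1}$.

We write $P_i\to C_i$ for the $i$-th move. The states are distinct, because their decreasingly sorted weight vectors increase lexicographically. Put $\mathcal C_g=\{G\}$ and $T=\{(\{P_i\},C_i):1\le i\le N\}$.

**Lemma 4.** *Suppose that*

$(*)$ *whenever $\mathcal S_i\subsetneq\mathcal S_{j-1}$, there is no $P\in\mathcal S_i\cup\{G\}$ with $(\{P\},C_j)\in T$.*

*Then there are consistent domination rules under which every path to stability from $\mathcal S_0$ inserts $C_1,\dots,C_N$ in this order.*

*Proof.* Add to $D_w$ all rules $(\mathcal S_i\cup\{P\},C)$ with
$$i<N,\qquad P\in\mathcal S_i\cup\{G\},\qquad(\{P\},C)\in T,\qquad C\notin\mathcal S_i\cup\{C_{i+1}\}.$$
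They are consistent because $P$ overlaps $C$.

Consider a state $\mathcal S$ with $\mathcal S\setminus\{G\}=\mathcal S_i$ and $i<N$. The new rules dominate every candidate other than $G$ and $C_{i+1}$. A new rule that dominates $C_{i+1}$ in $\mathcal S$ would have to come from some $\mathcal S_l\subsetneq\mathcal S_i$, contrary to $(*)$. So $C_{i+1}$ is blocking if $P_{i+1}\in\mathcal S$. Otherwise $P_{i+1}=G$, and $G$ is blocking.

Thus $\mathcal S$ is not stable. The next step either inserts $G$ and deletes nothing, or inserts $C_{i+1}$ and changes $\mathcal S\setminus\{G\}$ to $\mathcal S_{i+1}$. ∎

**Rows.** Fix an even $J\ge6$ and integers $k\ge2$ and $q\ge1$. Take disjoint sets of agents $V_1,\dots,V_J$ with distinguished members $v_x\in V_x$. Take two more agents $g,v_0$, and put $G=e_0=\{g,v_0\}$. We need distinct coalitions $f_1,e_1,\dots,f_{Jk},e_{Jk}$. Those with index $(x-1)k<i\le xk$ form *row* $x$. For each index $i$ of row $x$ we require:

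- **(R1)** $e_{i-1},f_i,e_i$ have a common agent. For the first index of the row, $v_{x-1}$ is such an agent.
- **(R2)** $f_i,e_i\subseteq V_x\cup\{v_{x-1}\}$. Moreover, $v_x\in e_{xk}\subseteq V_x$ and $|e_{xk}|\ge2$.
- **(R3)** Each of $f_i\setminus e_{i-1}$, $e_i\setminus e_{i-1}$ and $e_i\setminus f_i$ meets $V_x$.

This is possible with $|V_x|=O(\log k)$. Take $2k$ distinct subsets of $V_x\setminus\{v_x\}$ of equal size, add $v_x$ to all of them, and add $v_{x-1}$ to the first two.

It is also possible with pairs and $|V_x|=2a$, if $k=1+\binom a2$ with $a$ odd. Split $V_x$ into two halves, with $v_x$ in the first. The $e_i$ of row $x$ are the edge from $v_{x-1}$ to $v_x$, followed by an Euler tour of the complete graph on the first half, starting and ending at $v_x$. If $e_i$ leaves the agent $v$, then $f_i$ joins $v$ to an agent of the second half. A different such agent is used for each departure from $v$.

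The *full route* through a row lists all its $2k$ coalitions. The *short route* lists only its $e_i$. Define two sequences:

- The *supply route* starts at $G$. It is full in rows $1,\dots,J/2$ and short in the remaining rows.
- The *ladder* is short in rows $3,\dots,J/2$ and full in the remaining rows up to $J$.

By (R1), consecutive coalitions overlap on each sequence. No two coalitions are consecutive on both.

**Other coalitions.** Take new agents $a_0,\dots,a_q$ and $c_3,\dots,c_J$. Let $y_0,y_1,\dots$ alternate between two agents of $e_{Jk}$. For $1\le t\le q$ and $3\le x\le J$, define:

- *waiting coalitions* $W_t=\{a_t\}$, with a private second agent added in the version with pairs;
- *entries* $E_t=\{a_t,v_2\}$;
- *shuttles* $\{v_{x-2},z\}$ for $z\in V_x$;
- *clock coalitions* $Q_{t,2}=\{a_{t-1},y_{t-1}\}$, $Q_{t,x}=\{a_{t-1},c_x\}$ and $Q_{t,J+1}=\{a_{t-1},y_t\}$.

Weights increase in the following order. First come $G$ and the waiting coalitions. Then come the rows in their listed order, with the shuttles into $V_x$ directly after row $x-2$ and the entries directly before row $3$. Last come the clock coalitions, in lexicographic order of their indices.

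**The schedule.** Start from $\mathcal S_0=\{Q_{1,2},W_1,\dots,W_q\}$. Round $t=1,\dots,q$ is as follows.

1. Move $W_t\to E_t$, and call $E_t$ the *climber*.
2. For $x=3,\dots,J$, first move $Q_{t,x-1}\to Q_{t,x}$. Then perform a *push* for each ladder coalition $Y$ of row $x$, in order. To do so, use (R3) to choose $z\in Y\cap V_x$ outside the climber. A *pusher* starts from $G$, follows the supply route through rows $1,\dots,x-2$, moves to the shuttle $\{v_{x-2},z\}$, and moves from there to $Y$. The last move also deletes the climber, and $Y$ becomes the new climber.
3. If $t<q$, move $Q_{t,J}\to Q_{t,J+1}$, which deletes the climber $e_{Jk}$. Then move $Q_{t,J+1}\to Q_{t+1,2}$.

By (R2) and the choice of $z$, the pusher is disjoint from the climber until its last move. Together with the order of the weights, this shows that we have a schedule.

To verify $(*)$, let $\mathcal S_i\subsetneq\mathcal S_{j-1}$. Every state has exactly one clock coalition, so the two states have the same one. The two states containing $Q_{t,2}$ are incomparable, and at most one state contains $Q_{t,J+1}$. So the clock coalition is $Q_{t,x}$ with $3\le x\le J$. Every state containing it consists of $Q_{t,x}$, the coalitions $W_{t+1},\dots,W_q$, a climber, and possibly a pusher. For fixed $x$, all pusher positions before the last move are lighter than all climber positions. Hence $\mathcal S_{j-1}$ is $\mathcal S_i$ with a pusher added, and $C_j$ is the next position of that pusher.

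Now $G$ generates only $f_1\neq C_j$. Clock and waiting coalitions generate only clock coalitions and entries. It remains to exclude the climber. If $C_j$ is not the ladder coalition $Y$, it is lighter than the climber and cannot be generated from it. If $C_j=Y$, it is generated only from shuttles and possibly from its predecessor on the supply route. The climber is neither. This proves $(*)$.

**Counting.** Put $H=J/2$. A row $x$ with $3\le x\le H$ needs $k$ pushes of at least $2k(x-2)$ moves each. A row $x>H$ needs $2k$ pushes of at least $k(H+x-4)$ moves each. One round therefore has at least
$$2k^2\sum_{x=3}^{H}(x-2)+2k^2\sum_{x=H+1}^{2H}(H+x-4)=k^2(6H^2-10H+2)=\Bigl(\frac38-O(1/J)\Bigr)(2kJ)^2$$
moves. The construction uses $2kJ+O(J|V_1|+qJ)$ coalitions and $q+O(J|V_1|)$ agents. In the version with pairs, it uses $2q+O(J|V_1|)$ agents.

Let $J\to\infty$ so slowly that $Jn=o(m)$ and $J\log m=o(n)$. For pairs, require also $Jm=o(n^2)$. Then $J|V_1|=o(n)$. We can thus choose $2kJ=(1-o(1))m$ and $q=(1-o(1))n$, or $q=(\frac12-o(1))n$ for pairs. Add unused agents and coalitions that are never generated to obtain exactly $n$ and $m$. Lemma 4 completes the proof. ∎

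### A.2 Proof of Proposition 1

Take the game of Theorem 3 with $\lfloor n/2\rfloor$ agents and $\lfloor m/2\rfloor$ coalitions. Its schedule has $\Omega(nm)$ pushes, and each consumes its own copy of $G$. We remove $G$ from $\mathcal C_g$ and make it expensive to produce.

Take agents $z$ and $p_i,p_i'$ for $0\le i\le r$. All are new, except that $p_r=g$. Add distinct coalitions $Z_1,\dots,Z_R$ with $R=\Theta(m)$, all containing $z$, using $O(\log m)$ further agents. Add the singletons $\{p_i\},\{p_i'\}$ and the *connectors*
$$A_0=\{z,p_0\},\quad A_0'=\{z,p_0'\},\quad A_i=\{p_{i-1},p'_{i-1},p_i\},\quad A_i'=\{p_{i-1},p'_{i-1},p_i'\}\quad(1\le i\le r).$$
All new coalitions are lighter than $G$. Their weights increase along $Z_1,\dots,Z_R$ and then along $A_i,A_i',\{p_i\},\{p_i'\}$ for $i=0,\dots,r$.

Only $Z_1$ is self-generating. The new generation rules are:

- $Z_j$ generates $Z_{j+1}$, and $Z_R$ generates each of $A_0,A_0'$;
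- $A_i$ generates $\{p_i\}$, and $A_i'$ generates $\{p_i'\}$;
- $\{p_{i-1}\}$ and $\{p'_{i-1}\}$ together generate each of $A_i,A_i'$;
- $\{p_r\}$ generates $G$.

The only new domination rules are weight rules. There are no catalysts, and the width is $2^r$.

We claim that a state is unstable if it contains neither $G$ nor any old coalition that overlaps $G$. Suppose it were stable. It contains no connector, since the corresponding singleton would be blocking. It then contains $Z_R$, since otherwise some $Z_j$ would be blocking. By induction on $i$, it contains $\{p_i\}$ and $\{p_i'\}$, since otherwise $A_i$ or $A_i'$ would be blocking. But then $G$ is blocking, a contradiction.

With this claim, the proof of Lemma 4 applies with the new coalitions ignored along with $G$. So every path to stability performs all the pushes. The input tree of each copy of $G$ contains $2^r$ copies of each $Z_j$, and the trees of different copies of $G$ are disjoint. The path therefore has $\Omega(nm\cdot2^rR)=\Omega(\sigma nm^2)$ steps. ∎
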